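\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{A Short Proof for Preemptive Online Utilization\\ with Commitment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit online scheduling with commitment on $m$ parallel identical machines
with preemption and migration. Each job is accepted or rejected at its
submission, every accepted job must meet its deadline, and the goal is to accept
as much processing time as possible. The time window of each job is at least
$1+\varepsilon$ times as long as the job. For $\varepsilon\le 1$, Schwiegelshohn
and Schwiegelshohn gave a deterministic algorithm with competitive ratio
$m(1+\varepsilon)\bigl((\frac{1+\varepsilon}{\varepsilon})^{1/m}-1\bigr)$ and
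showed that this ratio is nearly the best possible.

We give a short and self-contained proof of their upper bound. We keep their
acceptance rule and schedule the accepted jobs by least laxity first. The case
analysis showing that all deadlines are met is replaced by one observation about
$m$ disjoint intervals. The competitive ratio follows by averaging over a family
of simple upper bounds on the optimum.
\end{abstract}

\section{Introduction}

Jobs arrive over time at a system of $m$ identical machines. Job $J_j$ reveals
its processing time $p_j$ and its deadline $d_j$ at its release date $r_j$, and
the system must accept or reject it on the spot. Acceptance is a
\emph{commitment} to finish the job by its deadline. The system may preempt and
migrate jobs at no cost, and it earns the processing time of every job that it
accepts.

All jobs are assumed to satisfy $d_j-r_j\ge(1+\varepsilon)p_j$ for a known
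\emph{slack} $\varepsilon$ with $0<\varepsilon\le1$. An online algorithm has
strict competitive ratio at most $c$ if $\OPT\le c\cdot\ALG$ on every input,
where $\ALG$ and $\OPT$ are the earnings of the algorithm and of an optimal
offline schedule.

\subsection{Our Contribution}

We reprove the main theorem of Schwiegelshohn and
Schwiegelshohn~\cite[Theorem~2]{SS19}: for every $m$ and every
$\varepsilon\le1$, there is a deterministic algorithm with strict competitive
ratio at most
\[
m\cdot(1+\varepsilon)\cdot
\left(\left(\frac{1+\varepsilon}{\varepsilon}\right)^{1/m}-1\right).
\]
The acceptance rule and the invariant behind it are theirs. The proof differs in
three places.
\begin{itemize}
\item We replace their schedule generation procedure by least laxity first
(LLF). The progression of time is then handled by convexity
(Lemma~\ref{lem:time}).
\item We write the invariant as a sum of $m$ minima. It survives an acceptance
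because $m$ explicit intervals are disjoint (Lemma~\ref{lem:valid}). This is the
main simplification. The corresponding step in \cite[Lemma~2]{SS19} treats
separately each linear piece of the bound, tight and non-tight jobs, and
deadlines at and above the threshold, and it reduces the last case to the others
by moving load and splitting jobs.
\item We compare with the optimum through one inequality with a free parameter,
and average over the parameter (Lemmas~\ref{lem:cut} and~\ref{lem:average}).
This step is longer than its counterpart in \cite{SS19}. It has to be different,
because the comparison there overlooks that an optimal schedule can shift work
between time intervals; see the example after Lemma~\ref{lem:valid}.
\end{itemize}
The proof of the theorem uses no outside result. We do not treat the lower bounds
or the non-preemptive results of \cite{SS19}.

\subsection{Related Work}

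Horn~\cite{Hor74} characterized the job sets that admit a preemptive schedule,
by a maximum flow in general and by a load condition for a common release date.
Dertouzos and Mok~\cite{DM89} showed that LLF finds such a schedule in the latter
case. Lemma~\ref{lem:time} includes a proof of this fact. The upper bound in
Lemma~\ref{lem:cut} is a cut in Horn's network. Chen, Megow, and
Schewior~\cite{CMS18} use such unions of intervals for online machine
minimization. Extending a congested interval into the past is a familiar device
in real-time scheduling, see Phillips et al.~\cite{PSTW02} and
Baker~\cite{Bak03}. Hussein and U.~Schwiegelshohn~\cite{HS06} studied the
utilization that a schedule without unforced idle time loses by postponing the
wrong jobs. This loss appears as a factor $4/3$ in \cite[Lemma~3]{SS19}, and
Lemma~\ref{lem:average} plays the same role here.

With commitment and slack, Baruah and Haritsa~\cite{BaH97} obtained the ratio
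$1+1/\varepsilon$ on a single machine. DasGupta and Palis~\cite{DaP01} extended
it to parallel machines without migration. The improvement through migration
first appeared in \cite{SS16}, the preliminary version of \cite{SS19}. We know of
no proof of it outside these two papers. For the non-preemptive problem, see
Goldwasser~\cite{Gol03} and Jamalabadi et al.~\cite{JSS20}.

\section{Notations and Basic Properties}

The input is a finite sequence of jobs in order of their release dates
$r_j\ge0$. The \emph{window} of $J_j$ is $[r_j,d_j)$. With
$\rho=\varepsilon/(1+\varepsilon)$, the slack condition reads
$p_j\le(1-\rho)(d_j-r_j)$. We write $|I|$ for the total length of a union $I$ of
intervals, and $z^+=\max\{z,0\}$.

A schedule gives each job a \emph{speed} in $[0,1]$ at each time, and the speeds
sum to at most $m$. Fractional speeds mean that jobs share machines through free
preemption. This is the usual convention for LLF, and for the longest remaining
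processing time rule used in \cite{SS19}. If release dates are integers, the
wrap-around rule of McNaughton~\cite{McN59} realizes our schedule online with
finitely many preemptions. A schedule is \emph{valid} if all accepted jobs meet
their deadlines.

An accepted job $J_j$ is \emph{active} in $[r_j,C_j)$, where $C_j$ is its
completion time. It is \emph{running} if its speed is positive, and
\emph{delayed} if it is active and its speed is less than $1$. Let $p_j(t)$ be its
remaining processing time and $s_j(t)=d_j-p_j(t)$ its latest start time. Its
\emph{laxity} is $s_j(t)-t$. A schedule is valid if no active job ever has
negative laxity.

We \emph{label} the remaining work of $J_j$ with the points of $[s_j(t),d_j)$.
Execution removes the smallest labels first, so the work done at time $t$ has
label $s_j(t)$. The amount of remaining work with labels below $\tau$ is
\[
V_t(\tau)=\sum_{J_j\text{ active at }t}\bigl|[s_j(t),d_j)\cap(-\infty,\tau)\bigr|.
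\]
This is the function $V_{min}(\tau)|_t$ of \cite{SS19}. It is bounded, continuous,
and non-decreasing in $\tau$. The term of $J_j$ at its submission is
$w_j(\tau)=|[d_j-p_j,d_j)\cap(-\infty,\tau)|$.

\section{Online Scheduling with Preemption}

Throughout this section, we use the constants
\begin{equation}\label{eq:const}
q=\rho^{-1/m},\qquad
f=\sum_{i=1}^m q^{-i}=\frac{1-\rho}{q-1},\qquad
c=\frac mf=m(1+\varepsilon)(q-1).
\end{equation}

Algorithm~\ref{alg:accept} is the acceptance rule of \cite{SS19}, with their
compensation term eliminated. It keeps a non-decreasing threshold $D$, which
advances by one unit for every $f$ units of work that come to lie below it. In
Line~\ref{line:update}, $V_t$ does not yet include $J_j$. The maximum exists
because $\tau=D$ qualifies and the left side is bounded and continuous. By
continuity, equality holds at $\tau=D'$. In the analysis, we apply
Line~\ref{line:now} at all times, so that $D\ge t$ always holds.

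\begin{algorithm}[ht]
\caption{Acceptance}\label{alg:accept}
\begin{algorithmic}[1]
\STATE $D=0$
\FOR{each job $J_j$, at time $t=r_j$}
\STATE $D=\max\{D,t\}$\label{line:now}
\IF{$d_j\ge D$}
\STATE $D'=\max\{\tau\ge D:\ V_t(\tau)+w_j(\tau)\ge V_t(D)+f\cdot(\tau-D)\}$\label{line:update}
\STATE accept $J_j$ and set $D=D'$
\ELSE
\STATE reject $J_j$
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Least Laxity First, at time $t$}\label{alg:llf}
\begin{algorithmic}[1]
\STATE let $\lambda$ be the $m$-th smallest value $s_j(t)$ of an active job
($\infty$ if fewer than $m$ are active)
\STATE run the active jobs with $s_j(t)<\lambda$ at speed $1$
\STATE share the remaining machines equally among the active jobs with $s_j(t)=\lambda$
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:llf} generates the schedule. Speeds change only when a job
arrives, a job completes, or two values $s_j(t)$ meet. Equal values stay equal
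while the jobs are active, so there are finitely many changes. We need only the
following property.
\begin{itemize}
\item[(L)] If $J_j$ is delayed at time $t$, then all machines are busy, and more
than $m$ active jobs $J_i$, including all running jobs, satisfy
$s_i(t)\le s_j(t)$.
\end{itemize}
We first describe what happens between two acceptances.

\begin{lemma}\label{lem:time}
Suppose that at time $t$ no laxity is negative and $V_t(\tau)\le m(\tau-t)$ for
all $\tau\ge t$. If no further job is accepted, then no laxity becomes negative,
and $V_u(\tau)/(\tau-u)$ is non-increasing in $u\in[t,\tau)$ for every $\tau>t$.
\end{lemma}

\begin{proof}
For fixed $\tau$, the number $n(u)$ of active jobs with $s_j(u)<\tau$ is
non-increasing in $u$. By (L), $V_u(\tau)$ falls at rate $\min\{m,n(u)\}$. Hence it
is convex in $u$.

The laxity of a job falls only while the job is delayed. So if some laxity becomes
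negative, there is a time $\tau$ at which a delayed job has $s_j(\tau)<\tau$. For
this $\tau$, (L) gives $n(\tau)>m$. Then $V_u(\tau)$ falls at rate $m$ throughout
$[t,\tau]$ and is still positive at the end, contradicting
$V_t(\tau)\le m(\tau-t)$.

Thus no laxity becomes negative, and $V_\tau(\tau)=0$ for every $\tau>t$. The
second claim follows from convexity.
\end{proof}

Next we show that the schedule is valid. For $x,y\ge0$, let
\[
H_x(y)=\sum_{i=1}^m\min\{y,\;xq^{-i}\}.
\]
This is the work done by time $y$ if machine $i$ is busy exactly in
$[0,xq^{-i})$. It is non-decreasing in $x$, it is at most $my$, and it equals $fx$
for $y\ge x/q$.

\begin{lemma}\label{lem:valid}
At every time $t$, no laxity is negative, and
\begin{align}
V_t(\tau)&\le H_{D-t}(\tau-t) &&\text{for } t\le\tau\le D,\label{eq:low}\\
V_t(\tau)&\le V_t(D)+f\cdot(\tau-D) &&\text{for } \tau\ge D.\label{eq:high}
\end{align}
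In particular, the schedule is valid.
\end{lemma}

\begin{proof}
The claims hold initially, and we proceed by induction over the events.
Together, \eqref{eq:low} and \eqref{eq:high} give
\begin{equation}\label{eq:flat}
V_t(\tau)\le f\cdot(\tau-t)\qquad\text{for }\tau\ge D.
\end{equation}
So they imply $V_t(\tau)\le m(\tau-t)$ for all $\tau\ge t$, and
Lemma~\ref{lem:time} applies.

\emph{Progression of time from $t$ to $u$.} Laxities stay non-negative, so
$V_u(u)=0$. If $u>D$, the new threshold is $u$. Then \eqref{eq:low} is trivial,
and \eqref{eq:high} follows from \eqref{eq:flat} and Lemma~\ref{lem:time}. If
$u\le D$, then \eqref{eq:high} persists because the amount of work with labels in
$[D,\tau)$ does not grow. For \eqref{eq:low} with $\tau>u$, divide by $\tau-t$. As
time advances, the left side does not increase by Lemma~\ref{lem:time}, and the
right side $\sum_i\min\{1,q^{-i}\frac{D-t}{\tau-t}\}$ does not decrease.

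\emph{Acceptance of $J_j$.} Shift time so that $t=0$, and write $V=V_t$ and
$w=w_j$. The new job has positive laxity, and the new load function is $V+w$.
Inequality~\eqref{eq:high} holds for $V+w$ and $D'$ by the choice of $D'$. It
remains to show
\[
(V+w)(\tau)\le H_{D'}(\tau)\qquad\text{for }0\le\tau\le D'.
\]
If $q\tau\ge D'$, then
$(V+w)(\tau)\le(V+w)(D')=V(D)+f\cdot(D'-D)\le fD'=H_{D'}(\tau)$.

So let $q\tau<D'$, and put
\[
x=\max\{\tau,D\},\qquad x'=x+w(x)/f.
\]
We have $V(\tau)\le H_x(\tau)$ by \eqref{eq:low} or \eqref{eq:flat}. The labels of
$J_j$ lie in $[\rho d_j,d_j)$, so $w(x)\le(1-\rho)x$, and \eqref{eq:const} gives
$x'\le qx$. Moreover, $x'\le D'$. For $x=\tau$, this follows from $q\tau<D'$. For
$x=D$, the point $x'$ qualifies in Line~\ref{line:update}, since
$(V+w)(x')\ge V(D)+w(D)=V(D)+f\cdot(x'-D)$.

Because $x'\le qx$, the $m$ intervals $[xq^{-i},x'q^{-i})$, $1\le i\le m$, are
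disjoint subsets of $[0,x)$. Their total length is $f\cdot(x'-x)=w(x)$. At most
$x-\tau$ of this length lies above $\tau$, and the length below $\tau$ is
$H_{x'}(\tau)-H_x(\tau)$. Hence
\[
H_{x'}(\tau)-H_x(\tau)\ \ge\ \bigl(w(x)-(x-\tau)\bigr)^+\ =\ w(\tau).
\]
The equality is trivial for $x=\tau$. For $x=D\le d_j$, it holds because
$w(z)=(z-d_j+p_j)^+$ for $z\le d_j$. We conclude that
$(V+w)(\tau)\le H_{x'}(\tau)\le H_{D'}(\tau)$.
\end{proof}

We turn to the competitive ratio. Let $X$ be the union of the disjoint intervals
$[D,D')$ that the threshold passes in Line~\ref{line:update}. The proof in
\cite{SS19} compares the two schedules separately on each interval of $X$ and of
its complement, and claims a factor $4/3$ on the latter. This does not hold as
stated. Take $m=\varepsilon=1$ and two jobs with $(r,p,d)=(0,1,100)$ and
$(2,1,4)$. Then $X=[2,4)$ and the algorithm is idle after time $4$, but an optimal
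schedule may run the first job there. We therefore follow the jobs across
intervals, starting from two properties of $X$.

\begin{lemma}\label{lem:X}
The window of every rejected job lies in $X$. The algorithm executes at least
$f|X|$ units of work at times $t$ and on jobs $J_j$ with
$[t,s_j(t)]\subseteq X$.
\end{lemma}

\begin{proof}
At every time $t$ we have $[t,D)\subseteq X$, which gives the first claim. After
an acceptance at time $t$, mark all remaining work with labels below $D'$. At most
$V_t(D)$ of it was marked before, so at least $f\cdot(D'-D)$ is newly marked. By
Lemma~\ref{lem:valid}, work with label $s<D'$ is executed at a time $u\in[t,s]$,
and $[u,s]\subseteq[t,D')\subseteq X$.
\end{proof}

Outside $X$, the optimum can run only jobs that the algorithm accepts. It may
still gain by running a job that the algorithm delays, since this frees room for
rejected jobs later. We will call such jobs critical. At times with many critical
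jobs, we simply concede all $m$ machines to the optimum. This may in turn make
further jobs critical, so we define both notions together.

Fix a parameter $\nu>0$. Given a vector $e$ with one entry $e_j\in[r_j,C_j]$ for
each accepted job, call $J_j$ \emph{critical} during $[r_j,e_j)$. Let $Y(e)$
consist of $X$ and all times with at least $\nu$ critical jobs. This is a finite
union of intervals, and it grows with $e$. Call $e$ \emph{admissible} if
\begin{equation}\label{eq:adm}
[e_j,s_j(e_j))\subseteq Y(e)\qquad\text{for all $j$ with } e_j>r_j.
\end{equation}
The vector of release dates is admissible. So is the componentwise supremum $e$ of
all admissible vectors. Indeed, let $e_j>r_j$ and $z\in[e_j,s_j(e_j))$. Since $s_j$
is continuous, some admissible $e'$ has $r_j<e'_j\le z<s_j(e'_j)$, and thus
$z\in Y(e')\subseteq Y(e)$.

From now on, $e$ is this greatest admissible vector and $Y=Y(e)$. Both depend only
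on $\lceil\nu\rceil$. We ignore the finitely many times that equal some $e_j$ for
some $\nu$. Maximality has two consequences.
\begin{itemize}
\item[(A)] If $J_j$ is active at $t$ and $[t,s_j(t))\subseteq Y$, then $J_j$ is
critical at $t$. Otherwise we could raise $e_j$ to $t$.
\item[(B)] A job that is critical at $t$ stays so when $\nu$ is lowered, because
admissible vectors stay admissible.
\end{itemize}
At time $t$, let $a(t)$ be the total speed of all jobs in the algorithm's
schedule, $a_\nu(t)$ the total speed of the critical jobs, and $N_\nu(t)$ their
number. Define
\[
g_\nu(t)=
\begin{cases}
m-a_\nu(t)&\text{if } N_\nu(t)\ge\nu,\\
N_\nu(t)-a_\nu(t)&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:cut}
For every $\nu>0$, we have
$\displaystyle\OPT-\ALG\le(m-f)|X|+\int_{t\notin X}g_\nu(t)\,dt$.
\end{lemma}

\begin{proof}
The optimum executes at most $m|Y|$ units of work in $Y$. Outside $Y$, it runs only
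jobs that the algorithm accepts, by Lemma~\ref{lem:X}. It spends at most
$|[r_j,e_j)\setminus Y|+p_j(e_j)$ time outside $Y$ on such a job $J_j$. This is
trivial for $e_j=r_j$. Otherwise it follows from \eqref{eq:adm}, as the last part
$[s_j(e_j),d_j)$ of the window has length $p_j(e_j)$. Summing over $j$ and using
$\sum_jp_j(e_j)=\ALG-\int a_\nu$, we get
\[
\OPT-\ALG\ \le\ m|Y|+\int_{t\notin Y}N_\nu-\int a_\nu
\ =\ \int_X(m-a_\nu)+\int_{t\notin X}g_\nu .
\]
Finally, Lemma~\ref{lem:X} and (A) give $\int_Xa_\nu\ge f|X|$.
\end{proof}

A small $\nu$ concedes too many machines, and a large $\nu$ tolerates too many
delayed critical jobs. A random choice balances the two losses.

\begin{lemma}\label{lem:average}
If $\nu$ is uniformly distributed in $[\frac18m,\frac{29}{24}m]$, then
$\mathbb E[g_\nu(t)]\le0.386\cdot a(t)$.
\end{lemma}

\begin{proof}
Fix $t$ and drop it from the notation. Let $W_\nu$ be the number of delayed
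critical jobs, so that $N_\nu-a_\nu\le W_\nu$. Let $n$ be the largest positive
integer with $N_n\ge n$, and $k$ the largest with $W_k\ge k$, or $0$ if there is
none. Then $k\le n$. By (B), we have $N_\nu\ge n$ for $\nu\le n$ and $N_\nu\le n$
for $\nu>n$. The same holds for $W_\nu$ and $k$.

We claim that $g_\nu=0$ for $\nu\le k$. In this case there are at least $\nu$
delayed critical jobs. Let $J_j$ be one of them with the smallest $e_j$. All of
them are critical in $[t,e_j)$, so this interval lies in $Y$, and \eqref{eq:adm}
gives $[t,s_j(e_j))\subseteq Y$. By (L), all machines are busy, and every running
job $J_i$ has $s_i(t)\le s_j(t)\le s_j(e_j)$. By (A), every running job is
critical. Hence $a_\nu=m$, which proves the claim.

For $k<\nu\le n$, we have $g_\nu=(N_\nu-a_\nu)+(m-N_\nu)\le k+(m-n)$. For $\nu>n$,
we have $g_\nu=N_\nu-a_\nu\le k$. Therefore
\[
\mathbb E[g_\nu]\le k\cdot\Pr[\nu>k]+(m-n)\cdot\Pr[k<\nu\le n].
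\]
Put $x=k/m$ and $y=n/m$. The density of $\nu/m$ is $\frac{12}{13}$, and
$\frac{12}{13}\cdot0.418<0.386$.

If $a<m$, then no job is delayed, so $k=0$ and $n\le a$. Using
$y^2+\frac18\ge y/\sqrt2$, we obtain
\[
\tfrac{13}{12}\,\mathbb E[g_\nu]\le m\,(1-y)\bigl(y-\tfrac18\bigr)^+
\le m\Bigl(\tfrac98-\tfrac1{\sqrt2}\Bigr)y\le0.418\,a.
\]
If $a=m$, we may assume $x\le\frac{29}{24}$, as both probabilities vanish
otherwise. Using $(1-y)^+(y-x)\le\frac14(1-x)^2$, we obtain
\[
\tfrac{13}{12}\,\mathbb E[g_\nu]
\le m\Bigl(x\bigl(\tfrac{29}{24}-x\bigr)+\tfrac14(1-x)^2\Bigr)
=m\Bigl(\tfrac14+\tfrac{17}{24}x-\tfrac34x^2\Bigr)
\le\tfrac{721}{1728}\,m\le0.418\,a.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $m\ge1$ and $0<\varepsilon\le1$. Algorithms~\ref{alg:accept}
and~\ref{alg:llf} are deterministic, complete every accepted job by its deadline,
and have strict competitive ratio at most
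\[
c=m\cdot(1+\varepsilon)\cdot
\left(\left(\frac{1+\varepsilon}{\varepsilon}\right)^{1/m}-1\right).
\]
\end{theorem}

\begin{proof}
The schedule is valid by Lemma~\ref{lem:valid}. Since $\rho\le\frac12$, we have
\[
\frac1c=\frac1m\sum_{i=1}^m\rho^{i/m}\le\int_0^12^{-z}\,dz=\frac1{2\ln2},
\]
so $c-1\ge2\ln2-1>0.386$. Lemma~\ref{lem:X} gives
$(m-f)|X|=(c-1)f|X|\le(c-1)\int_Xa$. Averaging Lemma~\ref{lem:cut} over $\nu$ and
applying Lemma~\ref{lem:average} yields
\[
\OPT-\ALG\le(c-1)\int_Xa+0.386\int_{t\notin X}a\le(c-1)\cdot\ALG.\qedhere
\]
\end{proof}

The averaging is needed only when $c<2$. The single choice $\nu=m$ gives
$g_m(t)=0$ if a machine is idle and $g_m(t)\le m=a(t)$ otherwise. So
Lemma~\ref{lem:cut} alone yields the ratio $\max\{c,2\}$, which settles all $m$
for $\varepsilon\le\frac14$. By the lower bound
$\lfloor m(1+\varepsilon)\rfloor(q-1)$ of \cite[Theorem~3]{SS19}, no deterministic
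algorithm improves on Theorem~\ref{thm:main} when $m(1+\varepsilon)$ is an
integer.

\end{document}
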